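\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the generalized sum rules]
{A short proof of the generalized sum rules for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sum rule of Killip and Simon \cite{KS} and its higher order versions
(see \cite{LNS}, \cite{Ku}) were extended to every nonnegative polynomial
weight by Nazarov, Peherstorfer, Volberg and Yuditskii \cite{NPVY}.
We prove their theorem by summing an identity for a logarithmic potential
over the zeros of an orthonormal polynomial. Szeg\H{o} asymptotics,
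perturbation determinants and step-by-step sum rules are not needed, and
the Denisov--Rakhmanov theorem is obtained along the way instead of being
quoted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite sections of a Jacobi matrix}
Consider a bounded Jacobi matrix on $l^2(\ZZ_+)$,
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad
p_n>0,\quad q_n\in\RR,\quad e_{-1}=0.
$$
Write $\sigma$ for its spectral measure at $e_0$ and $P_n$ for the
orthonormal polynomials of $\sigma$, so that $e_n=P_n(J)e_0$.
If $J[n]$ is the compression of $J$ to the span of $e_0,\dots,e_{n-1}$,
the three term recurrence gives
\begin{equation}\label{det}
\det(z-J[n])=p_1\cdots p_nP_n(z).
\end{equation}

A \emph{Herglotz function} is a holomorphic map of the upper half plane
$\CC_+$ into itself. On $\RR$ we always mean its boundary values. An example
is the Cauchy transform $\int(x-z)^{-1}d\mu(x)$ of a probability measure.
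Its imaginary part equals $\pi\mu'$ a.e.\ on $\RR$, where $\mu'$ is the
density of the absolutely continuous part of $\mu$.

The free matrix $J_0$ has $p_n=1$, $q_n=0$. Its spectral measure and the
corresponding Cauchy transform are
$$
d\sigma_0=\frac{\sqrt{4-x^2}}{2\pi}\,dx\ \text{ on }[-2,2],\qquad
r_0(z)=\frac{\sqrt{z^2-4}-z}{2},
$$
with $\sqrt{z^2-4}\sim z$ at infinity. On $[-2,2]$ we have $|r_0|=1$ and
$\re r_0=-x/2$.

\subsection{The spectral side of the sum rule}
Throughout the paper we assume:
\begin{equation}\label{spec}
\begin{gathered}
\text{the spectrum of $J$ is $[-2,2]\cup X$, where}\\
\text{$X\subset\RR\setminus[-2,2]$ can accumulate only at $\pm2$.}
\end{gathered}
\end{equation}
Fix a polynomial $A$ of degree $m$, nonnegative on $\RR$, and put
$d\nu=A\,d\sigma_0$. Let $F=0$ on $[-2,2]$ and
$$
F(\pm x)=\int_2^xA(\pm t)\sqrt{t^2-4}\,dt,\qquad x>2.
$$

\begin{definition}
For a probability measure $\mu$, and for $J$ as above, set
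$$
\cE(\mu)=\int\log\frac{\sigma_0'}{\mu'}\,d\nu,\qquad
\Lambda_A(J)=\sum_{x\in X}F(x)+\cE(\sigma).
$$
\end{definition}

Both quantities lie in $(-\infty,+\infty]$, because $\log\mu'\le\mu'$ and
$F\ge0$.

\subsection{The coefficient side of the sum rule}
Put $a=2\nu(\RR)$, and let $\Phi$ be a real polynomial, of degree $m+2$,
such that
\begin{equation}\label{Phi}
\Phi'(z)=zA(z)-2\int\frac{A(y)-A(z)}{y-z}\,d\sigma_0(y).
\end{equation}

\begin{definition}
$H_A(J)$ is the series whose partial sums are
$$
H_A^n(J)=\sum_{k=0}^n\bigl(-a\log p_{k+1}
+\langle\{\Phi(J)-\Phi(J_0)\}e_k,e_k\rangle\bigr).
$$
\end{definition}

Term by term this is the series of \cite{NPVY}, where the terms with $k>m$
are written as shifts of one function of finitely many coefficients.

\subsection{Result}
We give a new proof of the Main Theorem of \cite{NPVY}.

\begin{theorem}\label{main}
For every nonnegative polynomial $A$ and every $J$ satisfying \eqref{spec},
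$$
\lim_{n\to\infty}H_A^n(J)=\Lambda_A(J)\quad\text{in }(-\infty,+\infty].
$$
Thus the series $H_A(J)$ converges exactly when $\Lambda_A(J)<\infty$, and
$H_A(J)=\Lambda_A(J)$.
\end{theorem}

For $A\equiv0$ both sides vanish, so we assume $A\not\equiv0$.

The proof in \cite{NPVY} starts from the sum rule for finite rank
perturbations of $J_0$. It then uses semicontinuity, a duality lemma that
makes the terms of the series nonnegative up to a telescoping sum,
Szeg\H{o} asymptotics with mass points, and the Denisov--Rakhmanov theorem
\cite{D}. Gamboa, Nagel and Rouault \cite{GNR} derive a version of the
identity from large deviation principles, and also rely on \cite{D}.
The other established method is the step-by-step one of \cite{KS}; see
\cite{SZ}, \cite{S}, \cite{Z} and the recent treatment in \cite{M}.
There one first proves a sum rule comparing $J$ with the matrix obtained by
deleting its first row and column. One then has to control the eigenvalues
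of both the stripped matrices and the finite rank approximations.

Here Theorem \ref{main} is read off from a single identity, \eqref{key}
below. The only eigenvalues in it are those of $J[n]$, and they converge
monotonically. The entropy term is controlled by the inequality
$\log t\le t-1$ and by one explicit integral, \eqref{square}, which also
yields the Denisov--Rakhmanov theorem. We take for granted only textbook
facts: the spectral theorem, the min--max principle, the Schur complement
formula, and the basic properties of boundary values of $H^2$ functions and
Cauchy transforms.

Several ideas are borrowed. The use of semicontinuity of entropy in sum
rules is due to \cite{KS}. Boundedness of the argument of a Herglotz function
is exploited in \cite{S} and \cite{M}. Formula \eqref{pot} is the familiar
equilibrium condition in the external field $\Phi$; it appears in
\cite{GNR}, where the sum rule is also stated through finite sections.
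Comparing a weight with its Bernstein--Szeg\H{o} approximations is the
method of Rakhmanov \cite{Ra} and of M\'at\'e, Nevai and Totik \cite{MNT}.
On the unit circle, Denisov and Kupin \cite[Section 4]{DK} combine it with
semicontinuity and the bound $\log^+t\le t$. For other proofs of the
Denisov--Rakhmanov theorem see \cite{NT}, \cite{Re}. What seems to be new is
the direct passage from \eqref{pot} to the sum rule, and the choice of
approximations \eqref{junction}.

\section{Semicontinuity of logarithmic integrals}

In this section $\rho\ge0$ is a bounded Borel function on $[-2,2]$, and
$0\cdot\log0=0$.

\begin{lemma}\label{herg}
Let $G_n$ be Herglotz functions. If the numbers $\log|G_n(i)|$ are bounded,
so are the integrals $\int\rho\log|G_n|\,d\sigma_0$. If $G_n$ converges
pointwise in $\CC_+$ to a Herglotz function $G$, these integrals converge to
$\int\rho\log|G|\,d\sigma_0$.
\end{lemma}

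\begin{proof}
For $|w|<1$ put $g_n(w)=\log G_n\bigl(i\frac{1+w}{1-w}\bigr)$, where
$0<\im g_n<\pi$. Parseval's identity for $\im g_n$ on the circles $|w|=t<1$
gives
$$
\|g_n\|_{H^2}^2\le(\log|G_n(i)|)^2+2\pi^2.
$$
Normalized arc length on the unit circle corresponds to the measure
$dx/(\pi(1+x^2))$, with respect to which $\rho\,d\sigma_0$ has a bounded
density. So our integral is the real part of a fixed bounded linear
functional of $g_n\in H^2$. Both claims follow, since a bounded sequence in
$H^2$ that converges pointwise converges weakly.
\end{proof}

\begin{lemma}\label{semi}
If probability measures $\mu_n$ converge weakly to a probability measure
$\mu$, then
$$
\limsup_{n\to\infty}\int\rho\log\mu_n'\,d\sigma_0
\le\int\rho\log\mu'\,d\sigma_0 .
$$
\end{lemma}

\begin{proof}
Let $G_n$, $G$ be the Cauchy transforms of $\mu_n$, $\mu$. Then $G_n\to G$
in $\CC_+$. We use the fact that $\im G$ is the distance from $G$ to $\RR$.
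Enumerate the rationals as $t_1,t_2,\dots$ and put
$d_k=\min_{j\le k}|G-t_j|$. For a fixed $k$, split $[-2,2]$ into Borel sets
$E_1,\dots,E_k$ so that $d_k=|G-t_j|$ a.e.\ on $E_j$. We have
$\pi\mu_n'\le|G_n-t_j|$ a.e., and $G_n-t_j$ is a Herglotz function.
Lemma \ref{herg} therefore gives
$$
\limsup_{n\to\infty}\int\rho\log(\pi\mu_n')\,d\sigma_0
\le\sum_{j=1}^k\int_{E_j}\rho\log|G-t_j|\,d\sigma_0
=\int\rho\log d_k\,d\sigma_0 .
$$
As $k\to\infty$, the integrable functions $\log d_k$ decrease a.e.\ to
$\log(\pi\mu')$, and monotone convergence applies.
\end{proof}

\section{Lemma on a free tail and its consequences}

For $n\ge1$ let $K_n$ be the Jacobi matrix that shares
$q_0,\dots,q_{n-1}$ and $p_1,\dots,p_n$ with $J$, continues with
\begin{equation}\label{junction}
\hat q_n=q_n-\tfrac12p_{n+1}q_n,\qquad \hat p_{n+1}=\sqrt{p_{n+1}},
\end{equation}
and agrees with $J_0$ in all later coefficients. The values \eqref{junction}
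are chosen to produce the squares in \eqref{square} below.

Let $\mu_n$ be the spectral measure of $K_n$. We have
$M:=\sup_n\|K_n\|<\infty$, and each moment of $\mu_n$ equals that of $\sigma$
for large $n$. Hence $\mu_n\to\sigma$ weakly. Since $e_n=P_n(K_n)e_0$,
\begin{equation}\label{G}
G_n(z):=\langle(K_n-z)^{-1}e_n,e_n\rangle
=\int\frac{P_n^2(x)\,d\mu_n(x)}{x-z}.
\end{equation}
We also introduce the polynomials
$$
V_n=P_{n+1}+\tfrac12q_nP_n,\qquad
T_n=p_{n+1}\bigl(V_n^2-xV_nP_n+P_n^2\bigr).
$$

\begin{lemma}\label{tail}
Almost everywhere on $[-2,2]$,
\begin{equation}\label{dens}
\frac{\sigma_0'}{\mu_n'}=\frac{P_n^2}{p_{n+1}|G_n|^2}=T_n .
\end{equation}
As $n\to\infty$, the functions $f_n=\sigma'/\mu_n'$ satisfy
\begin{equation}\label{mass}
\int f_n\,d\sigma_0\le1-(1-p_{n+1})^2-\tfrac14p_{n+1}q_n^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Deleting the row and column of $K_n$ with index $n$ leaves $J[n]\oplus J_0$.
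By Cramer's rule and \eqref{det}, the last diagonal entry of $(J[n]-z)^{-1}$
is $-P_{n-1}/(p_nP_n)$. The Schur complement formula and the recurrence
relation give
$$
-\frac1{G_n}=z-\hat q_n-p_n\frac{P_{n-1}}{P_n}+\hat p_{n+1}^2r_0
=p_{n+1}\Bigl(\frac{V_n}{P_n}+r_0\Bigr).
$$
On $[-2,2]$ we have $|V_n+r_0P_n|^2=V_n^2-xV_nP_n+P_n^2$, which proves the
second equality in \eqref{dens}. The first one follows from \eqref{G}:
$$
\pi P_n^2\mu_n'=\im G_n=|G_n|^2\im(-1/G_n)=\pi p_{n+1}|G_n|^2\sigma_0'.
$$

By orthonormality, $\int V_n^2\,d\sigma=1+q_n^2/4$ and
$\int xV_nP_n\,d\sigma=p_{n+1}+q_n^2/2$. Therefore
\begin{equation}\label{square}
\int T_n\,d\sigma=p_{n+1}\bigl(2-p_{n+1}-\tfrac14q_n^2\bigr)
=1-(1-p_{n+1})^2-\tfrac14p_{n+1}q_n^2 .
\end{equation}
Put $\eta(x)=\max(|x|-2,0)$. The function $T_n+p_{n+1}\eta|V_nP_n|$ is
nonnegative on $\RR$ and equals $T_n$ on $[-2,2]$. By \eqref{dens} and the
Cauchy--Schwarz inequality,
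$$
\int f_n\,d\sigma_0=\int_{-2}^2T_n\sigma'\,dx
\le\int T_n\,d\sigma+p_{n+1}\|V_n\|_{L^2(\sigma)}\|\eta(J)e_n\|.
$$
The eigenvalues of $J$ are simple, so $\eta(J)$ is compact by \eqref{spec}.
Hence the last term tends to zero, and we get \eqref{mass}.
\end{proof}

The first assertion of the next corollary is the Denisov--Rakhmanov theorem.

\begin{corollary}\label{DR}
If $\sigma'>0$ a.e.\ on $[-2,2]$, then $p_n\to1$ and $q_n\to0$. Moreover,
$$
\limsup_{n\to\infty}\int(f_n-1)\,d\nu\le0 .
$$
\end{corollary}

\begin{proof}
Take a bounded Borel function $\rho\ge0$. For $\epsilon>0$ let
$\rho_\epsilon$ equal $\rho$ where $\sigma'\ge\epsilon$ and $0$ elsewhere.
Then $\int\rho_\epsilon\log\sigma'\,d\sigma_0$ is finite, so Lemma \ref{semi}
gives $\liminf\int\rho_\epsilon\log f_n\,d\sigma_0\ge0$.
Integrate the inequality $\rho f_n\ge\rho_\epsilon(1+\log f_n)$, let
$n\to\infty$, and then let $\epsilon\to0$. The result is
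\begin{equation}\label{lower}
\liminf_{n\to\infty}\int\rho f_n\,d\sigma_0\ge\int\rho\,d\sigma_0 .
\end{equation}
For $\rho=1$, comparison with \eqref{mass} shows that $p_n\to1$, $q_n\to0$
and $\int f_n\,d\sigma_0\to1$. The remaining assertion is now \eqref{lower}
for $\rho=\max_{[-2,2]}A-A$.
\end{proof}

\begin{corollary}\label{entropy}
$\cE(\mu_n)\to\cE(\sigma)$, whether $\cE(\sigma)$ is finite or not.
\end{corollary}

\begin{proof}
Lemma \ref{semi} with $\rho=A$ gives $\liminf\cE(\mu_n)\ge\cE(\sigma)$.
For the opposite bound we may assume $\cE(\sigma)<\infty$. Then $\sigma'>0$
a.e.\ on $[-2,2]$, because $A$ has finitely many zeros. By
Corollary \ref{DR},
\[
\cE(\mu_n)-\cE(\sigma)=\int\log f_n\,d\nu\le\int(f_n-1)\,d\nu\le o(1).
\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

\emph{An identity for the partial sums.}
There is a constant $c$ such that
\begin{equation}\label{pot}
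\Phi(x)=c+F(x)+2\int\log|x-y|\,d\nu(y),\qquad x\in\RR .
\end{equation}
Indeed, \eqref{Phi} shows that in $\CC_+$
$$
\frac d{dz}\Bigl(\Phi(z)-2\int\log(z-y)\,d\nu(y)\Bigr)
=A(z)(z+2r_0(z))=A(z)\sqrt{z^2-4}.
$$
The right side extends continuously to $\RR$, where its real part is $F'$.
Integrating, taking real parts and letting $\im z\downarrow0$, we obtain
\eqref{pot}.

Sum \eqref{pot} over the eigenvalues of $J[n]$. By \eqref{det},
$$
\tr\Phi(J[n])=nc+\tr F(J[n])+a\sum_{k=1}^n\log p_k+\int\log P_n^2\,d\nu .
$$
By \eqref{dens}, the last integral equals
$\cE(\mu_n)+\frac a2\log p_{n+1}+2\int\log|G_n|\,d\nu$, all terms being
finite. Put
\begin{align*}
b_n(J)&=\sum_{k=0}^n\langle\Phi(J)e_k,e_k\rangle-\tr\Phi(J[n]),\\
\beta_n(J)&=b_n(J)+2\int\log|G_n|\,d\nu-\frac a2\log p_{n+1}.
\end{align*}
In this notation we have shown that
$$
\sum_{k=0}^n\bigl(\langle\Phi(J)e_k,e_k\rangle-a\log p_{k+1}\bigr)
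=nc+\tr F(J[n])+\cE(\mu_n)+\beta_n(J).
$$
For $J=J_0$ the right side is $nc+\beta_n(J_0)$, since then $\mu_n=\sigma_0$
and $\|J_0[n]\|\le2$. Subtracting, we get
\begin{equation}\label{key}
H_A^n(J)=\tr F(J[n])+\cE(\mu_n)+\beta_n(J)-\beta_n(J_0).
\end{equation}

\medskip
\emph{The eigenvalues.}
By the min--max principle and the density of finitely supported vectors, the
$j$th largest eigenvalue of $J[n]$ increases with $n$ to the $j$th largest
point of $X\cap(2,\infty)$, or to $2$ if there is no such point. The
symmetric statement holds to the left of $-2$. The function $F$ is
continuous, vanishes on $[-2,2]$, and grows as we move away from this
interval on either side. By monotone convergence,
\begin{equation}\label{eig}
\tr F(J[n])\to\sum_{x\in X}F(x)\quad\text{in }[0,+\infty].
\end{equation}

\medskip
\emph{The boundary terms.}
We claim that $\beta_n(J)-\beta_n(J_0)$ is always bounded from below, and
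that it tends to zero if $p_n\to1$ and $q_n\to0$.

Write the diagonal entries of the powers of $J$ and $J[n]$ as sums over
closed paths. In $b_n(J)$, the paths that do not visit $n$ cancel. So for
$n>m+2$ the quantity $b_n(J)$ is a fixed polynomial in the variables
$p_{n+j}$, $q_{n+j}$, $|j|\le m+2$. In particular it is bounded. Next,
$P_n^2\,d\mu_n$ is a probability measure on $[-M,M]$, whence
$$
(1+M^2)^{-1}\le\im G_n(i)\le|G_n(i)|\le1 .
$$
By Lemma \ref{herg}, the integrals $\int\log|G_n|\,d\nu$ are bounded.
Finally, $-\log p_{n+1}\ge-\log\|J\|$. Thus $\beta_n(J)$ is bounded from
below, while $\beta_n(J_0)$ is bounded.

Now let $p_n\to1$ and $q_n\to0$. Then $b_n(J)$ has a limit that does not
depend on $J$. By \eqref{junction}, so does each moment
$\langle K_n^je_n,e_n\rangle$ of $P_n^2\,d\mu_n$. Hence these measures
converge weakly, and $G_n$ converges in $\CC_+$ to a Herglotz function that
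does not depend on $J$. By Lemma \ref{herg}, $\beta_n(J)$ and $\beta_n(J_0)$
have the same finite limit. This proves the claim.

\medskip
\emph{Passing to the limit.}
If $\cE(\sigma)=+\infty$, then $\cE(\mu_n)\to+\infty$ by
Corollary \ref{entropy}, and the rest of the right side of \eqref{key} is
bounded from below. So $H_A^n(J)\to+\infty=\Lambda_A(J)$.

If $\cE(\sigma)<\infty$, then $\sigma'>0$ a.e.\ on $[-2,2]$, and
Corollary \ref{DR} gives $p_n\to1$, $q_n\to0$. Hence
$\beta_n(J)-\beta_n(J_0)\to0$. From \eqref{key}, \eqref{eig} and
Corollary \ref{entropy} we conclude that
$$
\lim_{n\to\infty}H_A^n(J)=\sum_{x\in X}F(x)+\cE(\sigma)=\Lambda_A(J).
$$
Theorem \ref{main} is proved. \qed

\end{document}
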